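\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\AW}{\mathcal{AW}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\CN}{\mathcal{C}_N}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\Leb}{{\rm Leb}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\mean}{mean}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\proj}{proj}
\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
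\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp stability of multi-period martingale transport on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jourdain and Pammer proved that a one-step martingale coupling on the real line, carrying an extra information parameter, can be approximated in the adapted weak topology when its marginals are perturbed.
We prove a quantitative version with the optimal modulus of continuity. It holds for any number of periods and arbitrary filtrations, and requires only first moments.
If call prices move by at most $\epsilon$, the set of calibrated martingales moves in adapted Wasserstein distance by at most a constant times $\max_t\inf_k(k\epsilon+e_k(\mu_t))$, where $e_k(\mu_t)$ is the $k$-point quantization error of the marginal at time $t$.
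A matching lower bound holds at every family of marginals.
In particular, martingale transport is $1/2$-H\"older stable as soon as the marginals have a moment of some order larger than one.
For bounded marginals, we determine the best exponent in every adapted $p$-Wasserstein distance.
The proof rests on a maximum principle for potential functions.
\end{abstract}

{\bf Keywords:} Martingale optimal transport, Adapted Wasserstein distance, Quantitative stability, Robust finance, Convex order, Potential functions, Quantization.

\section{Introduction}

When interest rates are zero, an arbitrage-free model for an asset observed at dates $1,\dots,N$ is a martingale $X=(X_t)_{t=1}^N$ on a filtered probability space.
The call prices of maturity $t$ fix the law $\mu_t$ of $X_t$ \cite{BrLi78}.
The robust price bounds of an exotic payoff $\Phi$ are therefore
\begin{equation}\label{eq:MOT}
  \inf/\sup\big\{\E[\Phi] : X \text{ is a martingale with } X_t\sim\mu_t \text{ for } t=1,\dots,N\big\},
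\end{equation}
which is a martingale optimal transport (MOT) problem \cite{BeHePe13}.
Quoted prices come with errors, so one needs to know how far the set of models in \eqref{eq:MOT} can move when the call prices move by $\epsilon$.

For $N=2$, continuity is well understood.
It was proved for the value of \eqref{eq:MOT} by Backhoff-Veraguas and Pammer \cite{BaPa22} and by Wiesel \cite{Wi23}.
Beiglb\"ock, Jourdain, Margheriti and Pammer \cite{BJMP22} showed that every martingale coupling can be approximated in the adapted weak topology along any convergent sequence of marginals in convex order, and applied this to weak MOT in \cite{BJMP23}.
Jourdain and Pammer \cite[Theorem 2.1]{JoPa23} extended the approximation theorem to couplings with an extra information parameter, which covers general filtrations and American options.
Supermartingales are treated in \cite{DeGuNo26}.

The approximation theorems of \cite{BJMP22,JoPa23} give no rate.
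The closest quantitative result is due to Wiesel \cite{Wi23}. It states that a coupling of convex-ordered marginals which violates the martingale constraint by $r$ in $L^1$ lies within $Kr+\delta$ of a martingale coupling, where $K$ depends on $\delta>0$ and on the tails of the second marginal.
Explicit estimates are known for particular couplings \cite{Ju16,JoMa20} and for one-period payoffs with bounded second derivative in the last variable \cite{GuOb19,BaSc19}.
In dimension two and higher stability fails \cite{BrJu22}, and recent work restores it under strong forms of irreducibility \cite{BeHaPa26,Er26,MaWi26}.
In particular, Mattesini and Wiesel \cite{MaWi26} obtain the H\"older exponent $(1-1/p)/2$ for the one-period value under a $p$-th moment bound. They assume a non-degenerate target and reference martingale couplings whose densities with respect to the product of the marginals are uniformly bounded above and below.

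In this article we determine the modulus of continuity on the real line, for every $N$ and all marginals, up to a factor that depends only on $N$.
No irreducibility, density or support condition is needed.
A moment of any order $p>1$ gives the exponent $1/2$, which is optimal.

Iterating a $1/2$-H\"older estimate over the periods would only give the exponent $2^{-(N-1)}$.
The key point is a one-step estimate, Theorem \ref{thm:kernel}, in which the error inherited from the previous date enters linearly and with constant one.
Its proof follows the broad plan of \cite{BJMP22}: contract in the convex order, correct the barycentres, and complete by a martingale kernel.
The new ingredient is to make the first two operations maximal for the convex order.
Maximality forces certain differences of potential functions to be convex wherever a constraint is slack, and the maximum principle then bounds them uniformly.
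The use of potential functions to keep track of local spreading of mass is classical \cite{ChWa76}.

\subsection{Notation}

For a Polish metric space $\mathcal X$ and $p\ge1$, $\Pc_p(\mathcal X)$ is the set of probability measures with finite $p$-th moment, with the Wasserstein distance $\W_p$.
We write $\Pi(\mu,\nu)$ for the set of couplings, $\mu(f)$ for $\int f\,d\mu$, and $\le_{cx}$ for the convex order.
By Strassen's theorem \cite{St65}, $\mu\le_{cx}\nu$ holds if and only if $\mu$ and $\nu$ admit a martingale coupling.
The quantile function of $\mu\in\Pc_1(\R)$ is $F_\mu^{-1}$, and $\W_p^p(\mu,\nu)=\int_0^1|F_\mu^{-1}-F_\nu^{-1}|^p$.

The potential function of $\mu\in\Pc_1(\R)$ is $u_\mu(y)=\int|y-x|\,\mu(dx)$.
We use the following standard facts, see \cite{ChWa76} and \cite[Section 4]{BeJu16}.
\begin{itemize}
\item $u_\mu$ is convex and $1$-Lipschitz, and $u_\mu''=2\mu$ in the sense of distributions.
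\item The potential functions of laws with mean $c$ are exactly the convex functions $v$ for which $v-|\cdot-c|$ is nonnegative and vanishes at $\pm\infty$.
\item $\mu\le_{cx}\nu$ if and only if $u_\mu\le u_\nu$. If $u_{\mu^k}\to u_\mu$ pointwise, then $\W_1(\mu^k,\mu)\to0$.
\end{itemize}
We measure perturbations of the marginals by
\[
  \dd(\mu,\nu):=\sup_{y\in\R}|u_\mu(y)-u_\nu(y)|,\qquad\text{which satisfies}\qquad |\mean(\mu)-\mean(\nu)|\le\dd(\mu,\nu)\le\W_1(\mu,\nu).
\]
For equal means, $\dd$ is twice the uniform distance between the call price curves.
Upper bounds in terms of $\dd$ are stronger than the same bounds in terms of $\W_1$.

Let $\CN$ be the set of $\bmu=(\mu_1,\dots,\mu_N)\in\Pc_1(\R)^N$ with $\mu_1\le_{cx}\dots\le_{cx}\mu_N$.
We set $\dd(\bmu,\bmu')=\max_t\dd(\mu_t,\mu_t')$ and $\W_1(\bmu,\bmu')=\max_t\W_1(\mu_t,\mu_t')$.
We denote by $\mathbf M(\bmu)$ the collection of filtered processes $\mathbf X=(\Omega,\F,\mathbb P,(\F_t)_{t=1}^N,X)$ such that $X$ is an $(\F_t)$-martingale with $X_t\sim\mu_t$, and by $\Pi_M(\bmu)$ the set of their laws on $\R^N$.

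A coupling of $\mathbf X$ and $\mathbf X'$, that is of $\mathbb P$ and $\mathbb P'$, is bicausal if for every $t$ the $\sigma$-fields $\F_N$ and $\F_t'$ are conditionally independent given $\F_t$, and likewise with the roles exchanged.
Under such a coupling, two martingales remain martingales for $(\F_t\otimes\F_t')$.
Following \cite{BaBePa21}, $\AW_p^p(\mathbf X,\mathbf X')$ is the infimum of $\E\sum_t|X_t-X_t'|^p$ over bicausal couplings.
A law on $\R^N$ is identified with the canonical process in its natural filtration.
We write $H_p(\bmu,\bmu')$ for the Hausdorff distance between $\mathbf M(\bmu)$ and $\mathbf M(\bmu')$ with respect to $\AW_p$.

The \emph{standard extension} of $\mathbf X$ is $\Omega\times[0,1]^N$ with the measure $\mathbb P\otimes\Leb^{\otimes N}$ and the filtration $\bar\F_t=\F_t\otimes\sigma(V_1,\dots,V_t)$, where $V_1,\dots,V_N$ are the new coordinates.
The projection onto $\Omega$ defines a bicausal coupling between $\mathbf X$ and any process adapted to $(\bar\F_t)$.

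\subsection{Organization of the paper}

Section \ref{sec:main} contains the statements: the main estimate (Subsection \ref{ssec:approx}), its optimality (Subsection \ref{ssec:opt}), and its consequences for extended martingale transport (Subsection \ref{ssec:ext}) and for multi-period models (Subsection \ref{ssec:prices}).
The proofs are in Section \ref{sec:proofs}.

\section{Main results}\label{sec:main}

\subsection{Approximation of martingales}\label{ssec:approx}

For a finite non-empty set $Z\subset\R$, let $d_Z(y)=\min_{z\in Z}|y-z|$.
The $k$-point quantization error of $\nu\in\Pc_1(\R)$ is $e_k(\nu)=\inf_{\#Z\le k}\nu(d_Z)$.
For $\epsilon\ge0$ we define
\begin{equation}\label{eq:omega}
  \omega_\nu(\epsilon):=\inf_{k\ge1}\big(k\epsilon+e_k(\nu)\big)=\inf_Z\big(\epsilon\,\#Z+\nu(d_Z)\big).
\end{equation}
This function is nondecreasing and satisfies $\omega_\nu(\epsilon)\ge\epsilon$.

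\begin{theorem}\label{thm:main}
Let $\bmu,\bmu'\in\CN$ with $\dd(\bmu,\bmu')\le\epsilon$, and let $\mathbf X\in\mathbf M(\bmu)$.
On the standard extension of $\mathbf X$ there is an $(\bar\F_t)$-martingale $X'$ with marginals $\bmu'$ such that
\begin{equation}\label{eq:main}
  \E|X_n-X_n'|\le 25\sum_{t=1}^n\min\big(\omega_{\mu_t}(\epsilon),\omega_{\mu_t'}(\epsilon)\big),\qquad n=1,\dots,N.
\end{equation}
In particular, $H_1(\bmu,\bmu')\le 25N\sum_{t=1}^N\omega_{\mu_t}(\epsilon)$.
\end{theorem}

Classical quantization bounds \cite{GrLu00} turn this into explicit rates.

\begin{proposition}\label{prop:omega}
For every $\nu\in\Pc_1(\R)$, we have $\omega_\nu(\epsilon)\to0$ as $\epsilon\to0$. Moreover,
\begin{enumerate}[label=(\roman*)]
\item $\omega_\nu(\epsilon)\le k\epsilon$ if $\nu$ is concentrated on $k$ points;
\item $\omega_\nu(\epsilon)\le\epsilon+\sqrt{2L\epsilon}$ if $\nu$ is concentrated on an interval of length $L$;
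\item $\omega_\nu(\epsilon)\le\epsilon+2\sqrt{c_pM\epsilon}$ if $p>1$ and $(\int|y|^p\,\nu(dy))^{1/p}\le M$, where $c_p=2^{p+1}/(p-1)$.
\end{enumerate}
\end{proposition}

Thus, if $\mu_N$ satisfies the moment bound in (iii), then $\E|X_N-X_N'|\le25N(\epsilon+2\sqrt{c_pM\epsilon})$, with no further condition on $\bmu'$.

\subsection{Optimality}\label{ssec:opt}

Part (i) of the next theorem shows that the modulus in Theorem \ref{thm:main} is the right one at every $\bmu$.
Parts (ii) and (iii) concern the worst case over bounded marginals, for perturbations that are small in the stronger distance $\W_1$.
By (ii), neither the square root nor the linear growth in time given by \eqref{eq:main} can be improved.
We make no claim of optimality for the numerical constants.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}[label=(\roman*)]
\item For every $\bmu\in\CN$ and $\epsilon>0$,
\[
  \frac13\max_t\omega_{\mu_t}(\epsilon)\le\sup\big\{H_1(\bmu,\bmu'):\bmu'\in\CN,\ \dd(\bmu,\bmu')\le\epsilon\big\}\le25N^2\max_t\omega_{\mu_t}(\epsilon).
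\]
\item Let $N$ be a multiple of $3$ and $0<\epsilon\le N^{-4}$.
There are $\bmu,\bmu'\in\CN$ concentrated on $[-1,1]$ with $\W_1(\bmu,\bmu')\le\epsilon$, and $\mathbf X\in\mathbf M(\bmu)$, such that
\[
  \E|X_N-X_N'|\ge N\sqrt\epsilon/12
\]
for every $\mathbf X'\in\mathbf M(\bmu')$ and every bicausal coupling.
\item Let $N\ge2$ and $p\in[1,\infty)$.
The largest $\theta$ for which there is a constant $K$ with $H_p(\bmu,\bmu')\le K\,\W_1(\bmu,\bmu')^\theta$ for all $\bmu,\bmu'\in\CN$ concentrated on $[-1,1]$ is
\[
  \theta=\frac1{\max(2,p)}\quad\text{if }N=2,\qquad\qquad\theta=\frac1{2p}\quad\text{if }N\ge3.
\]
\end{enumerate}
\end{theorem}

\subsection{Extended martingale transport}\label{ssec:ext}

We recall the setting of \cite{JoPa23}.
Let $(\U,d_\U)$ be a Polish metric space. We write $z=(x,u)$ for points of $\R\times\U$, and $d(z,z')=|x-x'|+d_\U(u,u')$.
For $\bar\mu\in\Pc_1(\R\times\U)$ and $\nu\in\Pc_1(\R)$ with $\proj_1\bar\mu\le_{cx}\nu$, the set $\Pi_M(\bar\mu,\nu)$ consists of the couplings $\pi=\bar\mu(dz)\pi_z(dy)\in\Pi(\bar\mu,\nu)$ with $\mean(\pi_z)=x$ for $\bar\mu$-a.e.\ $z$.
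The adapted distance and the value of the extended weak MOT problem are
\[
  \AW_1(\pi,\pi')=\inf_{\chi\in\Pi(\bar\mu,\bar\mu')}\int d(z,z')+\W_1(\pi_z,\pi'_{z'})\,\chi(dz,dz'),\qquad
  V_C(\bar\mu,\nu)=\inf_{\pi\in\Pi_M(\bar\mu,\nu)}\int C(z,\pi_z)\,\bar\mu(dz).
\]
We also need Eder's modulus of continuity of $\pi$,
\[
  \kappa_\pi(r):=\sup\Big\{\int\W_1(\pi_z,\pi_{\hat z})\,\chi(dz,d\hat z):\chi\in\Pi(\bar\mu,\bar\mu),\ \int d(z,\hat z)\,\chi(dz,d\hat z)\le r\Big\}.
\]
For every $\pi$, $\kappa_\pi(r)\to0$ as $r\to0$, see \cite[Lemma 2.7]{Ed19} and \cite[Lemma 3.1]{JoPa23}.

\begin{theorem}\label{thm:ext}
Let $(\bar\mu,\nu)$ and $(\bar\mu',\nu')$ be two pairs as above, and set
\[
  \delta=\W_1(\bar\mu,\bar\mu'),\qquad\epsilon=\max\big(\dd(\proj_1\bar\mu,\proj_1\bar\mu'),\dd(\nu,\nu')\big),\qquad\Delta=2\delta+24\,\omega_\nu(\epsilon).
\]
\begin{enumerate}[label=(\roman*)]
\item For every $\pi\in\Pi_M(\bar\mu,\nu)$ there is $\pi'\in\Pi_M(\bar\mu',\nu')$ with
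\[
  \W_1(\pi,\pi')\le\Delta\qquad\text{and}\qquad\AW_1(\pi,\pi')\le\Delta+\kappa_\pi(2\delta).
\]
\item If $C\colon\R\times\U\times\Pc_1(\R)\to\R$ is $1$-Lipschitz for $d+\W_1$ and convex in its last argument, then
$|V_C(\bar\mu,\nu)-V_C(\bar\mu',\nu')|\le\Delta$.
\end{enumerate}
\end{theorem}

Letting $(\bar\mu',\nu')\to(\bar\mu,\nu)$ in (i), we recover \cite[Theorem 2.1]{JoPa23}, and the main result of \cite{BJMP22} when $\U$ is a point.
Neither is used in the proof.
Part (ii) gives a rate for the continuity of the value in \cite[Theorem 2.2]{JoPa23}.

\begin{remark}
The term $\kappa_\pi$ cannot be dropped, because $\bar\mu'$ may carry less information than $\bar\mu$.
Take $\U=\R$, $\bar\mu=\frac12(\delta_{(0,0)}+\delta_{(0,r)})$, $\pi_{(0,0)}=\delta_0$ and $\pi_{(0,r)}=\frac12(\delta_{-1}+\delta_1)$, with $\bar\mu'=\delta_{(0,0)}$ and $\nu'=\nu$.
Then $\Delta=r$, whereas the only possible $\pi'$ has $\AW_1(\pi,\pi')\ge1/2$ for every $r>0$.
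\end{remark}

\subsection{Multi-period models and American options}\label{ssec:prices}

Theorem \ref{thm:main} yields the $N$-period approximation theorem, for general and for natural filtrations.

\begin{corollary}\label{cor:conv}
Let $p\ge1$ and let $\bmu^k\in\CN$ converge to $\bmu$ in $\Pc_p(\R)^N$.
Then $H_p(\bmu^k,\bmu)\to0$.
Moreover, every $\pi\in\Pi_M(\bmu)$ is the $\AW_p$-limit of a sequence $\pi^k\in\Pi_M(\bmu^k)$.
\end{corollary}

Given payoffs $\Phi_t\colon\R^t\to\R$, the robust prices of the European and the American option are
\[
  \mathcal Eu(\bmu)=\sup_{\mathbf X\in\mathbf M(\bmu)}\E[\Phi_N(X)],\qquad
  \mathcal Am(\bmu)=\sup_{\mathbf X\in\mathbf M(\bmu)}\ \sup_T\ \E[\Phi_T(X_1,\dots,X_T)],
\]
where $T$ runs over the $(\F_t)$-stopping times with values in $\{1,\dots,N\}$.

\begin{corollary}\label{cor:prices}
Assume that each $\Phi_t$ is $1$-Lipschitz for the $\ell^1$-norm.
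If $\bmu,\bmu'\in\CN$ and $\dd(\bmu,\bmu')\le\epsilon$, then both $|\mathcal Eu(\bmu)-\mathcal Eu(\bmu')|$ and $|\mathcal Am(\bmu)-\mathcal Am(\bmu')|$ are at most $25N\sum_{t=1}^N\omega_{\mu_t}(\epsilon)$.
\end{corollary}

The square root is already needed for the forward-start straddle $|x_2-x_1|$.
If $\mu_1=\mu_2=\mu_1'=\mathcal N(0,1)$ and $\mu_2'=\mathcal N(0,1+\epsilon)$, then $\W_1(\bmu,\bmu')\le\epsilon$ and $\mathcal Eu(\bmu)=0$, while an independent Gaussian increment gives $\mathcal Eu(\bmu')\ge\sqrt{2\epsilon/\pi}$.

\section{Proofs}\label{sec:proofs}

\subsection{Maximal kernels}

Fix a probability space $(S,\mathcal S,m)$.
A \emph{kernel} is a measurable map $\alpha\colon S\to\Pc_1(\R)$ such that $m\alpha:=\int\alpha_s\,m(ds)$ belongs to $\Pc_1(\R)$.
Then $u_{m\alpha}=\int u_{\alpha_s}\,m(ds)$.
We identify kernels that agree almost everywhere, and write $\alpha\preceq\beta$ if $\alpha_s\le_{cx}\beta_s$ for a.e.\ $s$.

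\begin{lemma}\label{lem:maximal}
Let $\lambda\in\Pc_1(\R)$ and let $\K$ be a non-empty set of kernels with $m\alpha\le_{cx}\lambda$ for all $\alpha\in\K$.
Assume that $\K$ contains every kernel which is the a.e.\ $\W_1$-limit of a $\preceq$-increasing sequence in $\K$.
Then $\K$ has a maximal element for $\preceq$.
\end{lemma}

\begin{proof}
The functional $\Lambda(\alpha)=\int\sqrt{1+y^2}\,m\alpha(dy)$ is bounded on $\K$.
It is strictly increasing for $\preceq$, by Strassen's theorem and strict convexity.
Choose $\alpha^1\preceq\alpha^2\preceq\cdots$ in $\K$ with
\[
  \Lambda(\alpha^{n+1})\ge\sup\{\Lambda(\beta):\beta\in\K,\ \alpha^n\preceq\beta\}-1/n.
\]
Let $c(s)$ be the common mean of the $\alpha^n_s$, and $v_s=\sup_nu_{\alpha_s^n}$.
By monotone convergence, $\int v_s\,m(ds)\le u_\lambda$.
Hence, for a.e.\ $s$, the function $v_s$ is finite, convex and $1$-Lipschitz.
The difference $v_s(y)-|y-c(s)|$ is nonnegative and monotone in $y$ on each side of $c(s)$.
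By Jensen's inequality, its integral in $s$ is at most $u_\lambda(y)-|y-\mean(\lambda)|$, which tends to $0$ as $y\to\pm\infty$.
By Fatou's lemma, the difference vanishes at $\pm\infty$ for a.e.\ $s$.

Thus $v_s=u_{\alpha_s}$ for some $\alpha_s\in\Pc_1(\R)$, and $\alpha_s^n\to\alpha_s$ in $\W_1$.
The map $\alpha$ is measurable and $u_{m\alpha}\le u_\lambda$, so it is a kernel, and it belongs to $\K$.
If $\beta\in\K$ and $\alpha\preceq\beta$, then $\Lambda(\beta)\le\Lambda(\alpha^{n+1})+1/n\le\Lambda(\alpha)+1/n$ for all $n$. Hence $\beta=\alpha$.
\end{proof}

We will test maximality by spreading mass locally.
For a kernel $\alpha$, set $Y^\alpha(s,v)=F^{-1}_{\alpha_s}(v)$ on the space $S\times(0,1)$ with the measure $m\otimes\Leb$.
For a measurable $A\subset S\times(0,1)$ and $r>0$, define the kernel
\[
  \alpha_s^{A,r}:=\frac12\int_0^1\Big(\delta_{(Y^\alpha+r\one_A)(s,v)}+\delta_{(Y^\alpha-r\one_A)(s,v)}\Big)\,dv.
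\]
Since $\frac12(|a+r|+|a-r|)=|a|+(r-|a|)^+$, we have
\begin{equation}\label{eq:spread}
  u_{\alpha_s^{A,r}}(y)-u_{\alpha_s}(y)=\int_0^1\one_A(s,v)\,\big(r-|y-Y^\alpha(s,v)|\big)^+\,dv.
\end{equation}
In particular $\alpha\preceq\alpha^{A,r}$, with equality only if $A$ is a null set.
To bound \eqref{eq:spread}, note that every nonnegative $4$-Lipschitz function $g$ satisfies
\begin{equation}\label{eq:tent}
  g(a)\ge5r\quad\Longrightarrow\quad(r-|y-a|)^+\le g(y)\ \text{ for all }y\in\R.
\end{equation}

The maximum principle will be used in the following form.

\begin{lemma}\label{lem:maxprinciple}
Let $O\subset\R$ be open and $w\colon\R\to\R$ be continuous.
\begin{enumerate}[label=(\roman*)]
\item If $w\ge0$ and $w$ is locally convex on $O\cap\{w>0\}$, then $w$ is convex on every interval contained in $O$.
\item If $w$ is locally convex on $O$, $w\le c$ on $\R\setminus O$ and $\limsup_{|y|\to\infty}w(y)\le c$, then $w\le c$ on $\R$.
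\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $[a,b]\subset O$ and let $\ell$ be the chord of $w$ over $[a,b]$, so that $\ell\ge0$ there.
Suppose that $\{w>\ell\}\cap(a,b)$ is non-empty. On any of its components, $w$ is positive, hence convex, and it equals $\ell$ at both endpoints.
This forces $w\le\ell$ on the component, a contradiction.

(ii) Let $c'>c$. A component of $\{w>c'\}$ would be a bounded interval contained in $O$, with $w=c'$ at both endpoints. This again contradicts convexity.
\end{proof}

\subsection{Two estimates on potential functions}

The first estimate moves barycentres at the least possible cost, without increasing the time value of any call option.

\begin{lemma}\label{lem:shift}
Let $\sigma$ be a kernel, $x(s)=\mean(\sigma_s)$ and $x'\in L^1(m)$.
There is a kernel $\tau$ such that, for all $s$,
\[
  \mean(\tau_s)=x'(s),\qquad\W_1(\sigma_s,\tau_s)=|x(s)-x'(s)|,\qquad u_{\tau_s}-|\cdot-x'(s)|\le u_{\sigma_s}-|\cdot-x(s)|.
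\]
\end{lemma}

\begin{proof}
Let $Y\sim\sigma_s$, and suppose that $x'(s)>x(s)$.
The function $a\mapsto\E[Y\vee a]$ is continuous and nondecreasing, with limits $x(s)$ and $+\infty$.
Let $a(s)$ be the smallest point at which it equals $x'(s)$.
This is measurable in $s$, because $a(s)\le c$ is equivalent to $\int(y\vee c)\,\sigma_s(dy)\ge x'(s)$.
Set $\tau_s=\law(Y\vee a(s))$.
The first two properties hold since $Y\vee a(s)\ge Y$.

For every integrable $\xi$,
\[
  \E|\xi-y|-|\E\xi-y|=2\min\big(\E(\xi-y)^+,\E(y-\xi)^+\big).
\]
Take $\xi=Y\vee a(s)$. If $y\le a(s)$, the second term in the minimum vanishes.
If $y>a(s)$, the first term is the same as for $Y$ and the second is no larger.
This gives the third property.

If $x'(s)<x(s)$, use $Y\wedge a$ in the same way. If $x'(s)=x(s)$, take $\tau_s=\sigma_s$.
\end{proof}

The second estimate converts uniform bounds on potential functions into transport costs. This is where quantization enters.

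\begin{lemma}\label{lem:quant}
Let $\alpha\preceq\beta$ be kernels, $\lambda\in\Pc_1(\R)$ and $a,b\ge0$. Assume that $u_\lambda-a\le u_{m\alpha}\le u_{m\beta}\le u_\lambda+b$.
Then, for every finite non-empty $Z\subset\R$,
\[
  \int\W_1(\alpha_s,\beta_s)\,m(ds)\le3(a+b)\,\#Z+2\lambda(d_Z).
\]
\end{lemma}

\begin{proof}
Write $Z=\{z_1<\dots<z_k\}$.
Fix $s$ with $\alpha_s\le_{cx}\beta_s$, and let $(\xi,\eta)$ be a martingale with these marginals.
Let $\zeta$ be the smallest point of $Z$ that is nearest to $\xi$. Then
\[
  |\eta-\xi|\le|\eta-\zeta|-|\xi-\zeta|+2d_Z(\xi).
\]
The variable $\zeta$ is a function of $\xi$, and $\E[\,|\eta-z_i|\mid\xi]-|\xi-z_i|\ge0$ for every $i$. Therefore
\[
  \W_1(\alpha_s,\beta_s)\le\E|\eta-\xi|\le\sum_{i=1}^k(u_{\beta_s}-u_{\alpha_s})(z_i)+2\alpha_s(d_Z).
\]
The integral of the right-hand side is at most $k(a+b)+2\,m\alpha(d_Z)$.
Up to an additive constant, $d_Z(y)$ equals
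\[
  \sum_{i=1}^k|y-z_i|-\sum_{i=1}^{k-1}\Big|y-\frac{z_i+z_{i+1}}2\Big|.
\]
Hence $m\alpha(d_Z)\le\lambda(d_Z)+kb+(k-1)a$, and the claim follows.
\end{proof}

\subsection{Approximation of martingales: proof of Theorem \ref{thm:main}}

We first prove the one-step estimate announced in the introduction.

\begin{theorem}\label{thm:kernel}
Let $\rho$ be a kernel and set $x(s)=\mean(\rho_s)$, $\mu=x_\#m$ and $\nu=m\rho$.
Let $x'\in L^1(m)$ and $\nu'\in\Pc_1(\R)$ satisfy $\mu':=x'_\#m\le_{cx}\nu'$.
Assume that $\dd(\mu,\mu')\le\epsilon$ and $\dd(\nu,\nu')\le\epsilon$.
Then there is a kernel $\rho'$ with $\mean(\rho'_s)=x'(s)$ a.e., $m\rho'=\nu'$ and
\begin{equation}\label{eq:kernel1}
  \int\W_1(\rho_s,\rho_s')\,m(ds)\le\int|x-x'|\,dm+24\min\big(\omega_\nu(\epsilon),\omega_{\nu'}(\epsilon)\big).
\end{equation}
If $\nu$ and $\nu'$ are concentrated on a common interval of length $L$, the same kernel satisfies
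\begin{equation}\label{eq:kernel2}
  \Big(\int\W_2^2(\rho_s,\rho_s')\,m(ds)\Big)^{1/2}\le\Big(L\int|x-x'|\,dm\Big)^{1/2}+4\sqrt{L\epsilon}.
\end{equation}
\end{theorem}

\begin{proof}
We pass from $\rho$ to $\rho'$ through two intermediate kernels $\sigma$ and $\tau$.

\medskip
{\bf Step 1: contraction.}
Let $\psi=u_\mu+u_{\nu'}-u_{\mu'}$. We construct a kernel $\sigma$ with
\begin{equation}\label{eq:step1}
  \sigma\preceq\rho,\qquad u_{m\sigma}\le\psi,\qquad u_\nu-2\epsilon\le u_{m\sigma}\le u_\nu.
\end{equation}
Let $\K_1$ be the set of kernels with the first two properties.
It contains $s\mapsto\delta_{x(s)}$, because $u_{\mu'}\le u_{\nu'}$.
By monotone convergence, it satisfies the assumptions of Lemma \ref{lem:maximal} with $\lambda=\nu$.
Let $\sigma$ be a maximal element and set
\[
  f_s=u_{\rho_s}-u_{\sigma_s},\qquad g=\psi-u_{m\sigma},\qquad O=\{g>0\}.
\]
The functions $f_s$ and $g$ are nonnegative and $4$-Lipschitz.
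For $r>0$, let
\[
  A=\big\{(s,v):f_s(Y^\sigma(s,v))\ge5r\text{ and }g(Y^\sigma(s,v))\ge5r\big\}.
\]
By \eqref{eq:spread} and \eqref{eq:tent}, $u_{\sigma_s^{A,r}}-u_{\sigma_s}\le\min(f_s,g)$.
Hence $\sigma^{A,r}\in\K_1$, and $A$ is null by maximality.
Letting $r\to0$ along a sequence, we find that $\sigma_s(O\cap\{f_s>0\})=0$ for a.e.\ $s$.

Since $f_s''=2(\rho_s-\sigma_s)$, the function $f_s$ is then locally convex on $O\cap\{f_s>0\}$.
By Lemma \ref{lem:maxprinciple}(i), it is convex on every interval contained in $O$.
The same holds for $w=\int f_s\,m(ds)=u_\nu-u_{m\sigma}$.
Outside $O$,
\[
  w=u_\nu-\psi=(u_\nu-u_{\nu'})+(u_{\mu'}-u_\mu)\le2\epsilon.
\]
Moreover, $w$ vanishes at $\pm\infty$ because $\nu$ and $m\sigma$ have the same mean.
Lemma \ref{lem:maxprinciple}(ii) gives $w\le2\epsilon$, which proves \eqref{eq:step1}.

\medskip
{\bf Step 2: correction of the barycentres.}
We construct a kernel $\tau$ with
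\begin{equation}\label{eq:step2}
  \mean(\tau_s)=x'(s)\ \text{ and }\ \W_1(\sigma_s,\tau_s)=|x(s)-x'(s)|\ \text{ a.e.},\qquad u_{m\tau}\le u_{\nu'},
\end{equation}
and, in addition,
\begin{equation}\label{eq:step2b}
  u_{m\tau}\ge u_{m\sigma}-\epsilon.
\end{equation}
Let $\K_2$ be the set of kernels that satisfy \eqref{eq:step2}.
The kernel $\tau^0$ given by Lemma \ref{lem:shift} belongs to $\K_2$, since
\[
  u_{m\tau^0}\le u_{\mu'}+u_{m\sigma}-u_\mu\le u_{\mu'}+\psi-u_\mu=u_{\nu'}.
\]
The conditions \eqref{eq:step2} pass to increasing limits, so Lemma \ref{lem:maximal} applies with $\lambda=\nu'$.
Let $\tau$ be a maximal element of $\K_2$, and now set $g=u_{\nu'}-u_{m\tau}$ and $O=\{g>0\}$.
For $r>0$, let
\[
  A=\big\{|Y^\tau-Y^\sigma|\ge r\text{ and }g(Y^\tau)\ge5r\big\}.
\]
The kernel $\tau^{A,r}$ has means $x'$, and $u_{m\tau^{A,r}}\le u_{\nu'}$ by \eqref{eq:spread} and \eqref{eq:tent}.
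Since $\frac12(|a+r|+|a-r|)=|a|$ when $|a|\ge r$, we also have, for a.e.\ $s$,
\[
  |x(s)-x'(s)|\le\W_1(\sigma_s,\tau_s^{A,r})\le\int_0^1|Y^\tau-Y^\sigma|(s,v)\,dv=\W_1(\sigma_s,\tau_s)=|x(s)-x'(s)|.
\]
Hence $\tau^{A,r}\in\K_2$, and $A$ is null by maximality.
Letting $r\to0$, we obtain $Y^\tau=Y^\sigma$ a.e.\ on $\{Y^\tau\in O\}$.

It follows that $m\tau(B)\le m\sigma(B)$ for all Borel sets $B\subset O$.
Thus $w=u_{m\sigma}-u_{m\tau}$ is locally convex on $O$. Furthermore,
\[
  w=u_{m\sigma}-u_{\nu'}+g\le u_\nu-u_{\nu'}+g\le\epsilon+g,
\]
and $g$ vanishes outside $O$ and at $\pm\infty$.
Lemma \ref{lem:maxprinciple}(ii) gives $w\le\epsilon$, which is \eqref{eq:step2b}.

\medskip
{\bf Step 3: completion.}
Since $m\tau\le_{cx}\nu'$, there is a martingale coupling $m\tau(dy)K_y(dy')$ of $m\tau$ and $\nu'$.
Set $\rho'_s=\int K_y\,\tau_s(dy)$.
Then $\tau\preceq\rho'$, $\mean(\rho_s')=x'(s)$ a.e.\ and $m\rho'=\nu'$.

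By \eqref{eq:step1}--\eqref{eq:step2b},
\begin{equation}\label{eq:bands}
  u_\nu-2\epsilon\le u_{m\sigma}\le u_{m\rho}=u_\nu,\qquad u_\nu-3\epsilon\le u_{m\tau}\le u_{m\rho'}=u_{\nu'}.
\end{equation}
Recall that $|u_\nu-u_{\nu'}|\le\epsilon$.
For $\lambda=\nu$, Lemma \ref{lem:quant} applies to both pairs $\sigma\preceq\rho$ and $\tau\preceq\rho'$ with $(a,b)=(3\epsilon,\epsilon)$.
For $\lambda=\nu'$, it applies to the first pair with $(3\epsilon,\epsilon)$ and to the second with $(4\epsilon,0)$.
Optimizing over $Z$, we see that each of $\int\W_1(\sigma_s,\rho_s)\,m(ds)$ and $\int\W_1(\tau_s,\rho_s')\,m(ds)$ is at most $12\min(\omega_\nu(\epsilon),\omega_{\nu'}(\epsilon))$.
Together with \eqref{eq:step2} and the triangle inequality, this proves \eqref{eq:kernel1}.

Finally, let $\nu$ and $\nu'$ be concentrated on a closed interval $I$ of length $L$.
Then so are all four kernels, because $m\sigma\le_{cx}\nu$ and $m\tau\le_{cx}\nu'$.
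Hence $\W_2^2(\sigma_s,\tau_s)\le L|x(s)-x'(s)|$.
For $(\alpha,\beta)=(\sigma,\rho)$ or $(\tau,\rho')$, martingale couplings and \eqref{eq:bands} give
\[
  \int\W_2^2(\alpha_s,\beta_s)\,m(ds)\le\int y^2\,(m\beta-m\alpha)(dy)=\int_I(u_{m\beta}-u_{m\alpha})(y)\,dy\le4L\epsilon.
\]
Now \eqref{eq:kernel2} follows from the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\bar\F_0$ be trivial, $X_0=\mean(\mu_1)$ and $X_0'=\mean(\mu_1')$.
The Dirac masses $\mu_0,\mu_0'$ at these points satisfy $\dd(\mu_0,\mu_0')=|X_0-X_0'|\le\epsilon$.
The process $(X_t)_{t=0}^N$ is an $(\bar\F_t)$-martingale.

Suppose that an $\bar\F_{t-1}$-measurable $X'_{t-1}\sim\mu'_{t-1}$ has been constructed.
Apply Theorem \ref{thm:kernel} on the standard extension with the $\sigma$-field $\bar\F_{t-1}$, taking
\[
  \rho=\law(X_t\mid\bar\F_{t-1}),\qquad x=X_{t-1},\qquad x'=X'_{t-1},\qquad\nu'=\mu_t'.
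\]
Let $\rho'$ be the resulting kernel.
Conditionally on $\bar\F_{t-1}$, the variable $\xi_t=\rho((-\infty,X_t))+V_t\,\rho(\{X_t\})$ is uniform on $(0,1)$, and $X_t=F_\rho^{-1}(\xi_t)$ a.s.
Define $X_t'=F_{\rho'}^{-1}(\xi_t)$.
This variable is $\bar\F_t$-measurable and has conditional law $\rho'$ given $\bar\F_{t-1}$.
Hence $X_t'\sim\mu_t'$ and $\E[X_t'\mid\bar\F_{t-1}]=X'_{t-1}$. Moreover,
\begin{equation}\label{eq:comonotone}
  \E|X_t-X_t'|^p=\E[\W_p^p(\rho,\rho')]\qquad\text{for all }p\ge1.
\end{equation}
By \eqref{eq:kernel1},
\[
  \E|X_t-X_t'|\le\E|X_{t-1}-X'_{t-1}|+24\min\big(\omega_{\mu_t}(\epsilon),\omega_{\mu_t'}(\epsilon)\big).
\]
Summing over $t$ and using $|X_0-X_0'|\le\epsilon\le\min(\omega_{\mu_1}(\epsilon),\omega_{\mu_1'}(\epsilon))$, we obtain \eqref{eq:main}.
The bound on $H_1$ follows because the right-hand side of \eqref{eq:main} is symmetric in $\bmu$ and $\bmu'$.
\end{proof}

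\begin{remark}
Suppose that $X$ is only adapted and integrable, with $\E\big|\E[X_t\mid\F_{t-1}]-X_{t-1}\big|\le r$ for $t\ge2$. Its marginals $\mu_t$ need not be ordered.
The same induction with $x=\E[X_t\mid\bar\F_{t-1}]$ gives \eqref{eq:main} with $\epsilon+r$ in place of $\epsilon$.
Indeed, $\dd(\law(x),\mu'_{t-1})\le\epsilon+r$ and $\E|x-x'|\le r+\E|X_{t-1}-X'_{t-1}|$.
This is an explicit multi-period counterpart of the estimate of Wiesel recalled in the introduction.
\end{remark}

\subsection{Optimality: proof of Theorem \ref{thm:sharp}}

\begin{proof}[Proof of (i)]
The upper bound follows from Theorem \ref{thm:main}.
Denote the supremum by $H$.
Translating all marginals by $\epsilon$ shows that $H\ge\epsilon$.

Fix $t$ and let $Q=F_{\mu_t}^{-1}$.
For $0\le a<b\le1$, let $c(a,b)$ be the average of $Q$ over $(a,b)$, and $D(a,b)=\int_a^b|Q-c(a,b)|$.
This quantity is continuous in $b$ and at most $2\int_a^b|Q|$.
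Proceeding from left to right, we therefore find a finite subdivision $0=a_0<\dots<a_k=1$ with $D(a_{j-1},a_j)=\epsilon$ for $j<k$ and $D(a_{k-1},1)\le\epsilon$.
Let $Q'$ equal $c(a_{j-1},a_j)$ on the $j$-th interval, and let $\mu_t'$ be its law.
Then $\mu_t'\le_{cx}\mu_t$.
Since $Q'$ is nondecreasing and takes at most $k$ values,
\[
  \W_1(\mu_t,\mu_t')=\int_0^1|Q-Q'|\ge\max\big((k-1)\epsilon,e_k(\mu_t)\big).
\]
Consequently $\omega_{\mu_t}(\epsilon)\le\epsilon+2\W_1(\mu_t,\mu_t')$.

For $y\in\R$,
\[
  u_{\mu_t}(y)-u_{\mu_t'}(y)=\sum_{j=1}^k\int_{a_{j-1}}^{a_j}\big(|Q-y|-|Q'-y|\big).
\]
Each term is at most $\epsilon$. It vanishes unless $Q-y$ takes both positive and negative values on $(a_{j-1},a_j)$, which happens for at most one $j$.
Hence $\dd(\mu_t,\mu_t')\le\epsilon$.

For $n>t$ set $\mu_n'=\mu_n$. For $n<t$ define $\mu_n'$ by $u_{\mu_n'}=\max(u_{\mu_n}-\epsilon,|\cdot-\mean(\mu_1)|)$.
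These are potential functions, they increase with $n$, and they lie below $u_{\mu_t'}$.
So $\bmu'\in\CN$ and $\dd(\bmu,\bmu')\le\epsilon$.
Since $H\ge H_1(\bmu,\bmu')\ge\W_1(\mu_t,\mu_t')$, we conclude that $\omega_{\mu_t}(\epsilon)\le3H$.
\end{proof}

The next construction uses the fact that a symmetric step of size $h$ changes a uniform law only by $O(h^2)$, as in the random walk example of \cite{Wi23}.
After each such step we return to a lattice, which makes the errors add up.

\begin{proof}[Proof of (ii)]
Let $N=3n$ and $h=2n\sqrt\epsilon$, so that $h\le1/(2n)$.
We work in $[-2n,2n]$ and divide by $2n$ at the end.

Let $(a,b,c)$ be the martingale in which $a$ is uniform on $[-\frac12,\frac12]$, $b=a\pm h$ with an independent fair sign, and $c\in\{-1,1\}$.
Let $(a_j,b_j,c_j)_{j=1}^n$ be independent copies of it, and let $R_0$ be independent of them and uniform on $\{-n,\dots,n\}$. Set
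\[
  A_j=R_{j-1}+a_j,\qquad B_j=R_{j-1}+b_j,\qquad R_j=R_{j-1}+c_j.
\]
Then $X=(A_1,B_1,R_1,\dots,A_n,B_n,R_n)$ is a martingale in its natural filtration, with values in $[-2n,2n]$.
Let $\bmu$ be its marginals. Define $\bmu'\in\CN$ by replacing each $\law(B_j)$ with $\law(A_j)$.

The variable $R_0+a_j$ is uniform on an interval of length $2n+1$.
If $F$ is its distribution function, that of $R_0+b_j$ is $\frac12(F(\cdot+h)+F(\cdot-h))$.
The $L^1$-distance between the two is $h^2/(2n+1)$, each endpoint of the interval contributing one half.
Adding the independent variable $c_1+\dots+c_{j-1}$ does not increase $\W_1$.
Hence $\W_1(\bmu,\bmu')\le h^2/(2n)$, which becomes $h^2/(4n^2)=\epsilon$ after rescaling.

Now let $X'=(A_j',B_j',R_j')_{j=1}^n$ be a martingale with marginals $\bmu'$, coupled bicausally with $X$.
Then $|X-X'|$ is a submartingale.
Since $(A_j',B_j')$ is a bounded martingale with equal marginals, $A_j'=B_j'$ a.s. Therefore
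\begin{equation}\label{eq:forced}
  h=|B_j-A_j|\le|A_j-A_j'|+|B_j-B_j'|.
\end{equation}
Let $D_0=0$ and $D_j=\E|R_j-R_j'|$ for $j\ge1$.
Let $G_1$ be the whole space and $G_j=\{R_{j-1}=R'_{j-1}\}$ for $j\ge2$.
The variables $R_j,R_j'$ are integers, so $\mathbb P(G_j)\ge1-D_{j-1}$.
The submartingale property and \eqref{eq:forced} give
\[
  \E\big[|R_j-R_j'|\one_{G_j}\big]\ge\frac h2\,\mathbb P(G_j),\qquad\E\big[|R_j-R_j'|\one_{G_j^c}\big]\ge D_{j-1}.
\]
Thus $1-D_j\le(1-h/2)(1-D_{j-1})$.
As $nh\le1$, we get $D_n\ge1-e^{-nh/2}\ge nh/4$.
After rescaling, this lower bound becomes $h/8=N\sqrt\epsilon/12$.
\end{proof}

\begin{proof}[Proof of (iii)]
We start with the upper bounds. Let $\epsilon=\W_1(\bmu,\bmu')\le2$.
Theorem \ref{thm:main}, Proposition \ref{prop:omega}(ii) and the inequality $|X_t-X_t'|^p\le2^{p-1}|X_t-X_t'|$ give the exponent $1/(2p)$ for every $N$.
For $N=2$, \eqref{eq:comonotone} gives $\E|X_1-X_1'|=\W_1(\mu_1,\mu_1')\le\epsilon$, so that $\E|X_1-X_1'|^2\le2\epsilon$.
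Then \eqref{eq:kernel2} and \eqref{eq:comonotone} give $\E|X_2-X_2'|^2\le50\epsilon$.
This yields the exponent $1/2$ for $p\le2$ by H\"older's inequality, and the exponent $1/p$ for $p\ge2$ by boundedness.

For the converse, take the rescaled example of (ii) with $n=1$ and let $\epsilon\to0$.
There $X_3-X_3'\in\frac12\mathbb Z$, so $\E|X_3-X_3'|^p\ge2^{1-p}\sqrt\epsilon/4$.
Hence $\theta\le1/(2p)$ for $N=3$, and for $N>3$ by repeating the last marginal.
For $N=2$, keep the first two dates of this example. The argument for \eqref{eq:forced} gives $|X_1-X_1'|+|X_2-X_2'|\ge\sqrt\epsilon$, so $\theta\le1/2$.
Finally, the marginals $\mu_t=\delta_0$ and $\mu_t'=(1-\epsilon)\delta_0+\epsilon\delta_1$ show that $\theta\le1/p$.
\end{proof}

\subsection{Extended martingale transport: proof of Theorem \ref{thm:ext}}

\begin{proof}
Let $m\in\Pi(\bar\mu,\bar\mu')$ be optimal for $\W_1$, and write $m(dz,dz')=\bar\mu'(dz')m_{z'}(dz)$.
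Apply Theorem \ref{thm:kernel} on $S=(\R\times\U)^2$ with $\rho_{z,z'}=\pi_z$, taking for $x'$ the real coordinate of $z'$.
Since $\int|x-x'|\,dm\le\delta$, the resulting kernel satisfies
\begin{equation}\label{eq:extcost}
  \int d(z,z')+\W_1(\pi_z,\rho'_{z,z'})\,m(dz,dz')\le2\delta+24\min\big(\omega_\nu(\epsilon),\omega_{\nu'}(\epsilon)\big)\le\Delta.
\end{equation}
Set $\pi'_{z'}=\int\rho'_{\hat z,z'}\,m_{z'}(d\hat z)$ and $\pi'=\bar\mu'(dz')\pi'_{z'}(dy)$.
Then $\pi'\in\Pi_M(\bar\mu',\nu')$.
Drawing $(z,z')$ from $m$ and coupling $\pi_z$ and $\rho'_{z,z'}$ through their quantile functions shows that $\W_1(\pi,\pi')\le\Delta$.

By convexity of $\W_1$ and the triangle inequality,
\[
  \W_1(\pi_z,\pi'_{z'})\le\int\W_1(\pi_z,\pi_{\hat z})+\W_1(\pi_{\hat z},\rho'_{\hat z,z'})\,m_{z'}(d\hat z).
\]
Under $m(dz,dz')m_{z'}(d\hat z)$, both $(z,z')$ and $(\hat z,z')$ have law $m$.
So the law of $(z,\hat z)$ belongs to $\Pi(\bar\mu,\bar\mu)$ and has cost at most $2\delta$.
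Integrating and using \eqref{eq:extcost}, we obtain $\AW_1(\pi,\pi')\le\Delta+\kappa_\pi(2\delta)$. This proves (i).

For (ii), Jensen's inequality for continuous convex functions on $\Pc_1(\R)$ (see \cite[Proposition A.9]{BJMP23}) and \eqref{eq:extcost} give
\[
  \int C(z',\pi'_{z'})\,\bar\mu'(dz')\le\int C(z',\rho'_{z,z'})\,m(dz,dz')\le\int C(z,\pi_z)\,\bar\mu(dz)+\Delta.
\]
Hence $V_C(\bar\mu',\nu')\le V_C(\bar\mu,\nu)+\Delta$.
The middle term of \eqref{eq:extcost} is symmetric in the two pairs of marginals, so their roles can be exchanged.
\end{proof}

\subsection{Proofs of Proposition \ref{prop:omega} and Corollaries \ref{cor:conv} and \ref{cor:prices}}

\begin{proof}[Proof of Proposition \ref{prop:omega}]
Along finite sets increasing to a dense set, dominated convergence gives $e_k(\nu)\to0$. Hence $\omega_\nu(\epsilon)\to0$ as $\epsilon\to0$.
Part (i) is immediate.
If $c,\epsilon>0$ and $e_k(\nu)\le c/k$ for all $k$, the choice $k=\lceil\sqrt{c/\epsilon}\,\rceil$ gives $\omega_\nu(\epsilon)\le\epsilon+2\sqrt{c\epsilon}$.
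For (ii), a uniform grid gives $c=L/2$.

For (iii), we show that $e_k(\nu)\le c_pM/k$, a form of Pierce's lemma \cite{GrLu00}.
By scaling, assume that $M=1$.
Let $q=p-1$ and $n=\lceil k/2\rceil$.
The function $\varphi(y)=\int_0^y(1+|a|)^{-p}\,da$ is an increasing bijection from $\R$ onto $(-1/q,1/q)$.
The set $Z=\{\varphi^{-1}(j/(qn)):j\in\mathbb Z,\ |j|<n\}$ has at most $k$ points.
For each $y$ there is $z\in Z$ between $0$ and $y$ with
\[
  (1+|y|)^{-p}|y-z|\le|\varphi(y)-\varphi(z)|\le\frac1{qn}.
\]
Therefore $\nu(d_Z)\le2^p/(qn)\le c_p/k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conv}]
Apply Theorem \ref{thm:main} to $\bmu$ and $\bmu^k$, in either order.
For the resulting pairs $(X,X')$, we have $\E|X_t-X_t'|\to0$ as $k\to\infty$, uniformly in the given martingale.
The function $|y|^p$ is uniformly integrable under the measures $\mu_t^k$ and $\mu_t$, so the family of all the variables $|X_t-X_t'|^p$ is uniformly integrable.
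Hence the convergence also holds uniformly in $L^p$, and $H_p(\bmu^k,\bmu)\to0$.

Now let $\mathbf X$ be the canonical process under $\pi$. Let $X^k$ be the martingale with marginals $\bmu^k$ given by Theorem \ref{thm:main}, and $\pi^k=\law(X^k)\in\Pi_M(\bmu^k)$.
All $X^k$ live on the same standard extension, and $X^k\to X$ in $L^p$.
Write $X_{\le t}=(X_1,\dots,X_t)$ and $X_{>t}=(X_{t+1},\dots,X_N)$.
By the main results of \cite{BaBaBeEd20}, $\AW_p(\pi^k,\pi)\to0$ holds if and only if the $p$-th moments converge and, for each $t<N$, the pair $(X^k_{\le t},\law(X^k_{>t}\mid X^k_{\le t}))$ converges in law to $(X_{\le t},\law(X_{>t}\mid X_{\le t}))$.

Let $f$ be bounded and Lipschitz.
We have $\E[f(X_{>t})\mid\bar\F_t]=g(X_{\le t})$ for a bounded measurable $g$.
Since $X^k_{\le t}$ is $\bar\F_t$-measurable, every bounded Lipschitz $\tilde g$ satisfies
\[
  \big\|\E[f(X^k_{>t})\mid X^k_{\le t}]-g(X_{\le t})\big\|_{L^1}\le\|f(X^k_{>t})-f(X_{>t})\|_{L^1}+2\|g(X_{\le t})-\tilde g(X^k_{\le t})\|_{L^1}.
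\]
As $k\to\infty$, the right-hand side tends to $2\|(g-\tilde g)(X_{\le t})\|_{L^1}$, which can be made arbitrarily small.
So the left-hand side tends to $0$.
Letting $f$ run through a countable convergence-determining family, we see that the conditional laws converge in probability. This proves the required convergence in law.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:prices}]
Let $\mathbf X\in\mathbf M(\bmu)$, let $T$ be an $(\F_t)$-stopping time, and let $X'$ be given by Theorem \ref{thm:main}.
Then $T$ is also an $(\bar\F_t)$-stopping time, and
\[
  \E[\Phi_T(X_1,\dots,X_T)]\le\E[\Phi_T(X_1',\dots,X_T')]+\sum_{n=1}^N\E|X_n-X_n'|.
\]
Use \eqref{eq:main}, take suprema, and then exchange $\bmu$ and $\bmu'$.
The European case corresponds to $T=N$.
\end{proof}

\end{document}
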